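# The Maximum Throughput of Wireless Networks with Fading Channels, up to a Vanishing Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-hop network of $n$ on-off links with independent fading gains is studied. For Rayleigh fading and every signal-to-noise ratio $\rho$, the maximum throughput is shown to equal $\log n+C(\rho)+o(1)$, where $C(\rho)$ is given by an explicit finite-dimensional formula. The previous upper and lower bounds were about $3\log\log n$ apart. It is also shown that (i) strategies which observe only the direct channels achieve at best $\log n-2\log\log n+\log 2+o(1)$, and (ii) for every fading law with an exponential tail, the coefficient of $\log n$ is determined by the Laplace transform of the law. The lower bound uses a truncated second moment, and the upper bound uses a large deviation estimate for the rates of an optimal set.

## I. Introduction

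Links that share a wireless medium interfere with one another, so the total rate of a network depends on which links are allowed to transmit. Since the work of Gupta and Kumar [1], this question has mostly been studied through the growth of the throughput with the network size $n$. When fading rather than distance determines the channel strengths, a standard model takes all gains to be independent and identically distributed (i.i.d.) [2].

For single-hop networks with on-off transmitters and Rayleigh fading, Ebrahimi, Maddah-Ali and Khandani [3] proved that, with probability tending to one, the maximum throughput $T^*$ satisfies
$$\log n-2\log\log n+\log(2/e)-o(1)\le T^*\le \log n+(1+o(1))\log\log n. \tag{1}$$
Their lower bound comes from a decentralized threshold rule. Later work required a fixed common rate for all active links. In that setting, Ebrahimi and Khandani [4] proved the upper bound $\log n-\log\log n+O(1)$ and introduced a centralized strategy that also selects weak cross channels. Orders of growth for other fading laws were obtained in [5], [6]. To our knowledge, (1) has remained the best estimate of $T^*$.

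In this paper, we close the gap in (1). We prove that
$$T^*=\log n+C(\rho)+o(1)$$
for every signal-to-noise ratio (SNR) $\rho$, and we identify $C(\rho)$. We also find the best throughput available without knowledge of the cross channels. It is smaller by $2\log\log n+C(\rho)-\log 2+o(1)$. Finally, we determine the limit of $T^*/\log n$ for all fading laws with an exponential tail. In Rician fading, the threshold rule turns out to lose a constant factor.

Our converse refines the union bound of [3]. For achievability we use the conditional second moment method (see, e.g., [7]). The idea of counting only sets with no exceptionally unlikely part is familiar from the study of dense subgraphs of random graphs [8]. Here it produces a continuum of constraints on the distribution of the rates, and a key step is to show that only two of them affect the optimum.

Section II describes the model and defines $C(\rho)$. Sections III and IV prove the lower and upper bounds. Section V treats decentralized strategies and other fading laws, and Section VI concludes the paper.

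*Notation:* Logarithms are natural, and
$$L=\log n,\qquad a(x)=1-e^{-x},\qquad b(x)=x-a(x).$$
Relative entropy is denoted by $D(\cdot\|\cdot)$. The letter $K$ denotes constants that do not depend on $n$ or on the number of active links. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to one. An $o(1)$ term in a statement about the throughput tends to zero in probability.

## II. Network Model and Problem Formulation

The gain from transmitter $j$ to receiver $i$ is $g_{ji}$, where $1\le i,j\le n$. The gains are i.i.d. Except in Theorem 8, they are exponential with mean one, which is Rayleigh fading. The SNR $\rho>0$ is fixed. If $A$ is the set of active links, the rate of link $i\in A$ and the throughput are
$$r_i=\log\Big(1+\frac{g_{ii}}{1/\rho+I_i}\Big),\qquad I_i=\sum_{j\in A\setminus\{i\}}g_{ji},\qquad T(A)=\sum_{i\in A}r_i .$$
We study $T^*=\max_A T(A)$. We write $G_A=(g_{ji})_{i,j\in A}$.

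Let $\nu_\rho$ be the law on $[0,\infty)$ with density $f_\rho(x)=\rho^{-1}\exp(x-(e^x-1)/\rho)$. Call the law $\nu$ of a nonnegative integrable variable $X$ *admissible* if
$$X\ge \mathrm E\,a(X)\quad\text{and}\quad a(X)\le \mathrm EX\qquad\text{almost surely}.$$
The variable $X$ will represent the rate of an active link. The first condition says that a link earns at least what its interference costs the others. The second reflects the fact that no direct gain is much larger than $L$. Define
$$D^*=\inf_{\nu\text{ admissible}}D(\nu\|\nu_\rho),\qquad C(\rho)=1+\log\rho-D^*. \tag{2}$$

To make this explicit, let $0<\alpha<1$ and $m>\alpha$. Put $x_1=-\log(1-m)$ if $m<1$, and $x_1=\infty$ otherwise. Set
$$\Psi(\alpha,m,\lambda,\mu)=\log\int_\alpha^{x_1}e^{\mu(x-m)-\lambda(a(x)-\alpha)}f_\rho(x)\,dx. \tag{3}$$

**Lemma 1.** *(a) We have*
$$C(\rho)=1+\log\rho+\max_{\alpha,m}\ \inf_{\lambda,\mu\in\mathbb R}\Psi(\alpha,m,\lambda,\mu).$$
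*The infimum in (2) is attained. Every minimizer has a density on $[\alpha,x_1]$ proportional to the integrand in (3), with $\alpha=\mathrm Ea(X)$ and $m=\mathrm EX$.*

*(b) The quantile function $x(u)$ of a minimizer satisfies*
$$\frac1u\int_0^u x(v)\,dv\ \ge\ \frac1{1-u}\int_u^1a(x(v))\,dv,\qquad 0<u<1. \tag{4}$$

*Proof:* See the Appendix. ∎

*Example:* The law $\nu_\rho$ conditioned on $X\ge1$ is admissible, so
$$1+\log\rho-(e-1)/\rho\le C(\rho)\le 1+\log\rho .$$
As $\rho\to0$, we have $C(\rho)=\log(4\rho^2/e)+o(1)$. To see this, write
$$1+\log\rho-D(\nu\|\nu_\rho)=1+m+h(\nu)-\mathrm E(e^X-1)/\rho,$$
where $h$ is the differential entropy. The uniform law on $[2\rho,\,2\rho+4(1-\varepsilon)\rho^2]$ is admissible for small $\rho$ and gives the lower bound. For a minimizer, the bound $h\le1+\log m$ then forces $m\to0$. Its support has length $b(x_1)+\mathrm Eb(X)\le 2b(x_1)\sim m^2$. Hence its value is at most $1+2\log m-m/\rho+o(1)$, and the main term is largest at $m=2\rho$.

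Both bounds on $T^*$ use the following coordinates. For $|A|=k$ and distinct $i,j\in A$, put $h_{ji}=e^{r_i}g_{ji}$ and $J_i=\sum_{j\in A\setminus\{i\}}h_{ji}$. Then
$$g_{ii}=a(r_i)\,(e^{r_i}/\rho+J_i). \tag{5}$$
The vectors $(r_i,(h_{ji})_j)$ are independent over $i$. By a change of variables, each has density $(e^{r_i}+\rho J_i)\,e^{-kr_i}f_\rho(r_i)\,e^{-J_i}$. In particular,
$$\mathrm E\,e^{(k-1)r_i}\le1+\rho k. \tag{6}$$

For a law $\nu$ with density $f$, let $\mathrm Q_\nu$ be the law of $G_A$ under which the $r_i$ have law $\nu$, the $h_{ji}$ are exponential with mean one, and all are independent. Its likelihood ratio with respect to the true law $\mathrm P$ is
$$\Lambda_A=e^{kT(A)}\prod_{i\in A}\frac{f(r_i)/f_\rho(r_i)}{e^{r_i}+\rho J_i}. \tag{7}$$

We also use the Chernoff bound. For at most $N$ independent mean-one exponentials $h_l$, weights $w_l\in[0,1]$, and $0<\eta\le1$,
$$\Pr\Big(\Big|\sum_l w_l(h_l-1)\Big|>\eta N\Big)\le2e^{-\eta^2N/4}. \tag{8}$$

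## III. Achievability Result

In this section, we show that the network contains a set of links whose rates follow, approximately, a minimizer of (2).

Fix $\varepsilon>0$ and a minimizer, and shift it to the right by a small $\sigma>0$. The left side of (4) increases by $\sigma$, and the right side by at most $\sigma e^{-\alpha}$. If the support is unbounded, condition on a long bounded initial interval. This changes the left side uniformly little and does not increase the right side.

We obtain a law $\nu$ with the following properties. Its density $f$ is smooth and positive on its support $[x_-,x_+]\subset(0,\infty)$. It satisfies $D(\nu\|\nu_\rho)\le D^*+\varepsilon$. For some $c>0$, its quantile function satisfies
$$\frac1u\int_0^u x(v)\,dv\ \ge\ \frac1{1-u}\int_u^1a(x(v))\,dv+c,\qquad 0<u<1. \tag{9}$$
In this section $m$ denotes the mean of $\nu$. Letting $u\to1$ gives $m\ge a(x_+)+c$.

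Set $k=\lfloor L/m\rfloor$, $t=C(\rho)-4\varepsilon$ and $s_0=c/(4x_+)$. Put $\hat\gamma_i=g_{ii}/(k-g_{ii})$ if $g_{ii}<k$, and $\hat\gamma_i=0$ otherwise. For $S\subset A$, define
$$\Sigma(A,S)=\sum_{v\in A\setminus S}\Big[(k-1)r_v+\sum_{i\in S}\big(\log(1+\hat\gamma_i)-\hat\gamma_i g_{vi}\big)\Big],$$
where the rates are those of $A$. A set $A$ of size $k$ is *good* if:

1. $L+t\le T(A)\le L+t+\varepsilon$;
2. $\Lambda_A\le e^{-\varepsilon k}\binom nk$;
3. $g_{ii}\le L-ck/2$ for all $i\in A$;
4. $\Sigma(A,S)\ge|A\setminus S|\,(L+s_0ck/2)$ whenever $S\subset A$ and $s_0k\le|S|<k$.

**Lemma 2.** *For large $n$, the probability $w=\mathrm Q_\nu(A\text{ is good})$ is at least $1/(K\sqrt k)$.*

*Proof:* Under $\mathrm Q_\nu$, $T(A)$ is a sum of $k$ i.i.d. bounded variables with a bounded density, and its mean is $L+O(1)$. By the local limit theorem [9, Sec. XV.5], the density of the standardized sum converges uniformly to the normal density. So condition 1 has probability at least $1/(K\sqrt k)$.

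Let $\eta=k^{-1/4}$. The following statements hold outside an event of probability $o(1/k)$.

- $J_i=k+O(\eta k)$ for all $i$, by (8).
- The $l$-th smallest rate equals $x(l/k)+O(\eta)$ for all $l$. This follows from Hoeffding's inequality, because $x(\cdot)$ is Lipschitz.
- For every $S\subsetneq A$, we have $\sum_{v\in A\setminus S,\,i\in S}a(r_i)(h_{vi}-1)\le\eta k|A\setminus S|$. To see this, apply (8) with $N=kd$ to each of the at most $k^d$ sets with $|A\setminus S|=d$.

We show that these statements and condition 1 imply conditions 2–4. By (7),
$$\log\Lambda_A\le k\big(L+t+\varepsilon+D^*+\varepsilon-\log(\rho k)+o(1)\big)=k\big(L-\log k+1-2\varepsilon+o(1)\big).$$
Since $\log\binom nk=k(L-\log k+1+o(1))$, condition 2 holds.

By (5), $g_{ii}=k(a(r_i)+O(\eta))\le k(m-c+O(\eta))$. This gives condition 3. It also shows that $\hat\gamma_i=(e^{r_i}-1)(1+O(\eta))$.

Finally, let $|S|=j$ with $s_0k\le j<k$. Write $\bar r$ for the average rate on $A\setminus S$, and $\bar a$ for the average of $a(r_i)$ on $S$. The second statement and (9), with $u=1-j/k$, give $\bar r-\bar a\ge c-O(\eta)$. The third statement gives
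$$\frac{\Sigma(A,S)}{k-j}\ge k\bar r+\sum_{i\in S}b(r_i)-O(\eta k)=T(A)+j(\bar r-\bar a)-O(\eta k).$$
Condition 4 follows. ∎

**Theorem 3.** *In Rayleigh fading, $T^*\ge\log n+C(\rho)-o(1)$.*

*Proof:* Let $W_A=\Lambda_A\mathbf 1\{A\text{ is good}\}$ and $Z=\sum_{|A|=k}W_A$. Then $\mathrm EZ=\binom nkw$. Disjoint sets have independent weights. It is therefore enough to show that, uniformly on the event that $A$ is good,
$$\sum_{B:\,B\cap A\ne\emptyset}\mathrm E[W_B\mid G_A]=o\Big(\binom nkw\Big). \tag{10}$$
Indeed, (10) gives $\mathrm EZ^2\le(1+o(1))(\mathrm EZ)^2$, so a good set exists a.a.s. The theorem then follows because $\varepsilon$ is arbitrary.

Write $S=A\cap B$ and $j=|S|$. The arrays $G_A$ and $G_B$ share exactly the entries of $G_S$.

*Small overlaps, $1\le j<s_0k$.* We have $\mathrm E[W_B\mid G_A]\le\mathrm E[\Lambda_B\mid G_S]$. The right side is the likelihood ratio of $G_S$, which factors over the receivers $i\in S$. Let $I_i^S$ be the interference at $i$ from $S$.

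Under $\mathrm Q_\nu$ and given $r_i$, the $j-1$ cross gains from $S$ to $i$ have joint density at most $e^{jx_+-I_i^S}$. Given these gains as well, $g_{ii}$ has density at most $1/a(x_-)$, because by (5) it contains an independent exponential summand of mean $a(r_i)$. The true joint density is $e^{-g_{ii}-I_i^S}$. Hence, by condition 3 for $A$,
$$\mathrm E[W_B\mid G_A]\le\prod_{i\in S}\frac{e^{jx_++g_{ii}}}{a(x_-)}\le\big(Kne^{-ck/4}\big)^j .$$
The fraction of sets $B$ with overlap $j$ is at most $(k^2/n)^j$. These terms thus contribute $\binom nkO(k^2e^{-ck/4})$.

*Large overlaps, $j\ge s_0k$.* Let $d=k-j\ge1$ and condition on $G_A$. The rates in $B$ of the links $v\in B\setminus S$, and the gains $g_{vi}$ with $v\in B\setminus S$ and $i\in S$, are mutually independent and keep their original laws. The numbers $\hat\gamma_i$, $i\in S$, are fixed. Using $\mathrm E[(1+\hat\gamma)e^{-\hat\gamma g}]=1$ and (6), we get
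$$\mathrm E\big[e^{\Sigma(B,S)}\mid G_A\big]\le(1+\rho k)^d .$$
Condition 4 and Markov's inequality now give
$$\mathrm P(B\text{ is good}\mid G_A)\le\big((1+\rho k)\,n^{-1}e^{-s_0ck/2}\big)^d .$$
There are at most $(kn)^d$ such sets $B$, so these probabilities sum to $o(1)$. By condition 2, the large overlaps, including $B=A$, contribute at most $(1+o(1))e^{-\varepsilon k}\binom nk$.

Together with Lemma 2, the two estimates prove (10). ∎

## IV. Optimality Result

In this section, we prove the matching upper bound. Let $\mathrm Q=\mathrm Q_{\nu_\rho}$. Suppose that $\mathcal E_k$ is an event concerning $G_A$, with $|A|=k$, on which $T(A)\ge L+t$.

Under $\mathrm Q$, we have $\|e^{r_i}+\rho J_i\|_p\le\rho k+K_p\sqrt k$ for every $p>1$. By (7), Hölder's inequality and $\binom nk\le(ne/k)^k$, after enlarging $K_p$,
$$\binom nk\mathrm P(\mathcal E_k)\le e^{k(1+\log\rho-t)+K_p\sqrt k}\;\mathrm Q(\mathcal E_k)^{1-1/p}. \tag{11}$$
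We first use this bound to locate the number of active links.

**Lemma 4.** *For each real $t$, there are $c_1,c_2>0$ such that a.a.s. every set with $T(A)\ge L+t$ satisfies $c_1L\le|A|\le c_2L$.*

*Proof:* Take $p=2$. We have $\mathrm Q(T\ge L+t)\le e^{-L-t}(1+\rho)^k$, so (11) is at most $K^kn^{-1/2}$. If $c_1$ is small, the sum over $k\le c_1L$ tends to zero.

For $k>c_1L$, apply (11) with $t_1=2+\log\rho$ in place of $t$, and bound $\mathrm Q(\mathcal E_k)$ by one. The sum again tends to zero. Thus a.a.s. no set of such a size has throughput above $L+t_1$.

Finally, for $\theta>0$,
$$\mathrm Q(T\le L+t_1)\le e^{\theta(L+t_1)}\Big(\int e^{-\theta x}d\nu_\rho\Big)^k .$$
Choose $\theta$ large and then $c_2$ large. For the event $L+t\le T\le L+t_1$, the bound (11) is then at most $e^{-k}$ for all $k\ge c_2L$. ∎

For the law $\nu$ of a variable $X$, define
$$\Gamma(\nu)=\mathrm E\big[(\mathrm Ea(X)-X)_++(a(X)-\mathrm EX)_+\big].$$
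It vanishes exactly when $\nu$ is admissible. It is weakly continuous on each of the weakly compact sets $\mathcal K_M=\{\nu:\int e^xd\nu\le M\}$.

**Theorem 5.** *In Rayleigh fading, $T^*\le\log n+C(\rho)+o(1)$.*

*Proof:* Let $t=C(\rho)+\varepsilon$. Let $\mathcal E_k$ be the event that:

- $T(A)\ge L+t$;
- $g_{ii}\le L+\log L$ for all $i\in A$;
- deleting one link from $A$ never increases its throughput.

A.a.s. all $n$ direct gains are at most $L+\log L$. In that case, if $T^*\ge L+t$, an optimal set satisfies $\mathcal E_k$. By Lemma 4, we need only consider $c_1L\le k\le c_2L$. We claim that in this range
$$\mathrm Q(\mathcal E_k)\le e^{-kD^*+o(k)}. \tag{12}$$
Given (12), choose $p$ with $D^*/p\le\varepsilon/2$. Then (11) is at most $e^{-\varepsilon k/2+o(k)}$, and summing over $k$ proves the theorem.

To prove (12), let $\hat\nu$ be the empirical law of the rates. Write $a_i=a(r_i)$, and let $\bar r$ and $\bar a$ be the averages of $r_i$ and $a_i$ over $A$. Under $\mathrm Q$, the variables $e^{r_i}-1$ are i.i.d. exponential. So we can fix $M$ with $\mathrm Q(\hat\nu\notin\mathcal K_M)\le e^{-kD^*}$.

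By (8), outside an event of probability at most $4^{k+1}e^{-k^{3/2}/4}$,
$$\Big|\sum_{i\in U,\ v\in V,\ v\ne i}w_i(h_{vi}-1)\Big|\le k^{7/4}\qquad\text{for all }U,V\subseteq A, \tag{13}$$
both for $w_i=1$ and for $w_i=a_i$. Assume that $\mathcal E_k$ and (13) hold and that $\hat\nu\in\mathcal K_M$. We show that $\Gamma(\hat\nu)=o(1)$, uniformly.

First take $U=\{i:a_i>\bar r\}$. By (13), (5) and $k\bar r\ge L+t$,
$$k\sum_{i\in U}a_i-o(k^2)\le\sum_{i\in U}a_iJ_i\le\sum_{i\in U}g_{ii}\le|U|\,k\bar r+o(k^2).$$
Thus $\sum_i(a_i-\bar r)_+=o(k)$.

Next take $U=\{i:e^{r_i}/\rho+J_i\le k+k^{7/8}\}$. By (13),
$$|A\setminus U|\,k^{7/8}\le Mk/\rho+k^{7/4},$$
so $|A\setminus U|=o(k)$. The rate $r_i$ is a convex function of $I_i$, with derivative $-a_i/(1/\rho+I_i)$. Deleting link $v$ therefore raises $r_i$ by at least $a_ih_{vi}/(e^{r_i}/\rho+J_i)$. Since the deletion does not increase the throughput,
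$$r_v\ge\frac1{k+k^{7/8}}\sum_{i\in U\setminus\{v\}}a_ih_{vi}.$$
Sum this over $V=\{v:r_v<\bar a\}$ and apply (13). We obtain $\sum_{v\in V}r_v\ge|V|\bar a-o(k)$, that is, $\sum_v(\bar a-r_v)_+=o(k)$. Hence $\Gamma(\hat\nu)=o(1)$.

For a weakly closed set $\mathcal F$ of laws, Sanov's theorem [10, Th. 6.2.10] states that
$$\mathrm Q(\hat\nu\in\mathcal F)\le\exp\Big(-k\inf_{\nu\in\mathcal F}D(\nu\|\nu_\rho)+o(k)\Big).$$
Apply it to $\mathcal F=\{\nu\in\mathcal K_M:\Gamma(\nu)\le\eta\}$. By compactness and the lower semicontinuity of $D$, the limit of this infimum as $\eta\downarrow0$ is at least $D^*$. This proves (12). ∎

Theorems 3 and 5 and Lemma 4 together give the main result.

**Theorem 6.** *Consider a network of $n$ links with i.i.d. exponential gains of mean one and any fixed SNR $\rho>0$. Then*
$$T^*-\log n\longrightarrow C(\rho)\qquad\text{in probability},$$
*where $C(\rho)$ is given by (2) or, equivalently, by Lemma 1(a). Moreover, a.a.s. every optimal set has $\Theta(\log n)$ links.*

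## V. Decentralized Strategies and Other Fading Models

Call a strategy *direct* if its active set depends only on $g_{11},\dots,g_{nn}$ and on independent randomness. The threshold rule of [3], which activates link $i$ when $g_{ii}>\Delta$, is direct. The next result shows that this rule is optimal in its class up to $o(1)$. Its throughput is one nat above the guarantee in (1).

**Theorem 7.** *In Rayleigh fading, every direct strategy satisfies*
$$T\le\log n-2\log\log n+\log2+o(1).$$
*Equality holds for the threshold rule with $\Delta=\log n-2\log\log n+\log 2$.*

*Proof:* Let $\bar g_k$ be the average of the $k$ largest direct gains. By Rényi's representation of exponential order statistics,
$$\bar g_k=\frac1k\sum_{i\le k}E_i+\sum_{k<i\le n}\frac{E_i}i$$
for i.i.d. mean-one exponentials $E_i$. The strong law and Kolmogorov's maximal inequality give $\bar g_k=L-\log k+1+o(1)$, uniformly in $k>L^{3/2}$. Also, a.a.s. $\bar g_1\le L+\log L$.

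Condition on the direct gains and on the active set, and let $k$ be its size. If $k\le3$, then $T=O(\log L)$. Otherwise the rates are independent, and each $I_i$ is a gamma variable of shape $k-1$. The rate is $1$-Lipschitz in $\log I_i$ and $g_{ii}$-Lipschitz in $1/I_i$. Hence
$$\operatorname{Var}T=O\big(\min(1,L^2/k^2)\big).$$
Since $\mathrm E(1/I_i)=1/(k-2)$, Jensen's inequality gives $\mathrm ET\le k\log(1+\bar g_k/(k-2))$. There are three ranges of $k$.

- For $k\le L^{3/2}$, this bound is at most $L-(\tfrac12-o(1))\sqrt L$.
- For $k\ge L^3$, it is at most $L-3\log L+2$.
- In between, it is at most $L-\log k+1-(1-o(1))L^2/(2k)+o(1)$, whose maximum is $L-\log(L^2/2)+o(1)$.

Chebyshev's inequality proves the upper bound.

For the stated threshold, a.a.s. $k\sim L^2/2$ and all active direct gains are $(1+o(1))L$. By convexity in $I_i$,
$$\mathrm ET\ge\sum_{i\in A}\log\Big(1+\frac{g_{ii}}{k-1+1/\rho}\Big)=\bar g_k-1+o(1)=\Delta+o(1).$$
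The conditional variance tends to zero, which completes the proof. ∎

We now remove the Rayleigh assumption from the first-order scaling law.

**Theorem 8.** *Let the gains be i.i.d. copies of a variable $g\ge0$ with $-x^{-1}\log\mathrm P(g>x)\to\theta\in(0,\infty)$. Put $\Phi(s)=-\log\mathrm Ee^{-sg}$. Then, in probability,*
$$\frac{T^*}{\log n}\longrightarrow\kappa=\sup_{\gamma>0}\frac{\log(1+\gamma)}{\Phi(\theta\gamma)}\in(0,\infty].$$
*Every direct strategy satisfies $T\le(1+o(1))\log n/(\theta\,\mathrm Eg)$.*

*Proof:* For the upper bound, assume $\kappa<\infty$. Let $0<\theta'<\theta$ and $\kappa'=\kappa\theta/\theta'$. For $x\geq 0$ and $\gamma=e^x-1$, concavity of $\Phi$ gives $\Phi(\theta'\gamma)\ge x/\kappa'$. In a set of size $k$, it follows that
$$\mathrm P(r_i>x)\le Ke^{-\theta'\gamma/\rho-(k-1)\Phi(\theta'\gamma)}\le K'e^{-kx/\kappa'} .$$
So for each $\kappa''>\kappa'$ we have $\mathrm Ee^{kr_i/\kappa''}\le K''$, uniformly in $k$. The union bound gives
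$$\mathrm P\big(T^*>\kappa''(L+\log L)\big)\le\sum_{k\ge1}(K''/L)^k\to0 .$$

For the lower bound, fix $\gamma>0$ and $0<\varepsilon<1$. Put $s=\theta\gamma$ and $k=\lfloor(1-\varepsilon)L/\Phi(s)\rfloor$. Let $\mathrm Q$ now be the following product law. The direct gains are conditioned to exceed $\gamma k\Phi'(s)$. The cross gains are tilted by $e^{\Phi(s)-sg}$, so that they have mean $\Phi'(s)$. Let $\Lambda_S$ be the likelihood ratio of $G_S$.

Call a set $A$ of size $k$ good if:

- its direct gains exceed $\gamma k\Phi'(s)$;
- $I_i\le k\Phi'(s)+k^{3/4}$ for all $i\in A$;
- in each subset of size $j$, the cross gains sum to at least $j(j-1)\Phi'(s)-jk^{3/4}$.

By the Chernoff bound, the last requirement fails for a given subset with probability at most $e^{-j\sqrt k/K}$, and there are at most $k^j$ subsets of size $j$. The second requirement is treated in the same way. Thus $w=\mathrm Q(A\text{ is good})\to1$.

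A good set has $T(A)\ge(1-o(1))k\log(1+\gamma)$. Since $\Phi(s)\ge s\Phi'(s)$, each of its subsets $S$ of size $j$ satisfies
$$\log\Lambda_S\le j\big[ks\Phi'(s)+(j-1)(\Phi(s)-s\Phi'(s))+o(k)\big]\le j(1-\varepsilon/2)L .$$
Define $W_A$ as in Theorem 3. Then $\mathrm E[W_B\mid G_A]\le\Lambda_{A\cap B}$, so the left side of (10) is at most $\binom nk\sum_{j\ge1}(k^2n^{-\varepsilon/2})^j$. Hence (10) holds and a good set exists a.a.s. Now let $\varepsilon\to0$ and optimize over $\gamma$.

Finally, consider a direct strategy with $k$ active links. A.a.s. all direct gains are at most $(1+o(1))L/\theta$. If $k\le\sqrt L$, then $T=o(L)$. Otherwise, by the Chernoff bound, a.a.s. every $I_i$ is at least $(1-\varepsilon)k\,\mathrm Eg$. The claim follows from $T\le\sum_ig_{ii}/I_i$. ∎

*Example:* Normalize $\mathrm Eg=1$. In Nakagami-$m$ fading, $\Phi(\theta\gamma)=m\log(1+\gamma)$, so $\kappa=1/m$. In Rician fading with factor $R$, we have $\theta=1+R$ and
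$$\Phi(\theta\gamma)=\log(1+\gamma)+\frac{R\gamma}{1+\gamma}.$$
Thus $T^*\sim\log n$ for every $R$, whereas direct strategies achieve at most $(1+o(1))\log n/(1+R)$.

## VI. Conclusion

The maximum throughput of a single-hop on-off network in Rayleigh fading has been determined up to a vanishing error, at every SNR. Knowledge of the cross channels is worth $2\log\log n+O(1)$ nats in Rayleigh fading, and a constant factor in Rician fading. The centralized lower bounds are existence results. Whether a polynomial-time algorithm can attain them is not settled here.

## Appendix: Proof of Lemma 1

### a) The form of a minimizer

The sublevel sets of $D(\cdot\|\nu_\rho)$ are weakly compact. Each lies in some $\mathcal K_M$, because $\int(e^x-1)\,d\nu\le2\rho\,(D(\nu\|\nu_\rho)+\log2)$ by the entropy inequality. Since $\Gamma$ is continuous on $\mathcal K_M$ and $D^*<\infty$, a minimizer exists.

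A law with $\mathrm Ea(X)=\alpha$ and $\mathrm EX=m$ is admissible exactly when it is supported on $[\alpha,x_1]$. Suppose that $(\alpha,m)$ is interior to the convex hull of $\{(a(x),x):x\in[\alpha,x_1]\}$. Then $\Psi$ is coercive in $(\lambda,\mu)$, with a positive definite Hessian. At its minimum, the normalized integrand $f$ of (3) has moments $(\alpha,m)$. Every law $\nu$ on $[\alpha,x_1]$ with these moments satisfies
$$D(\nu\|\nu_\rho)=D(\nu\|f)-\Psi .$$
If $(\alpha,m)$ is not interior, a separating line shows that $\inf\Psi=-\infty$, and no absolutely continuous law on $[\alpha,x_1]$ has these moments. This proves part (a).

The function $\Psi$ is smooth, also at $m=1$. Indeed, in the variable $y=a(x)$ the upper limit is $m$, and the integrand extends smoothly by zero to $y\ge1$. By the implicit function theorem, the minimizing $(\lambda,\mu)$ is locally a smooth function of $(\alpha,m)$. Hence $\partial_\alpha\Psi=\partial_m\Psi=0$ at the optimum. With $\ell=\log f$, we obtain
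$$\lambda=f(\alpha)>0,\qquad\mu=e^{x_1}f(x_1)\ge0,\qquad\ell'(x)=1+\mu-\lambda e^{-x}-e^x/\rho, \tag{14}$$
where $\mu=0$ if $x_1=\infty$.

### b) Two estimates

Put $\beta=m-\alpha$ and $\delta=\min(m,1)-\alpha$, so that $0<\delta\le\beta$ and $\delta<1$. We show that
$$\lambda\le\frac1{\delta(1-\delta)},\qquad\delta\le\frac23. \tag{15}$$

Integrating $f'=\ell'f$ and using (14) gives
$$\mathrm Ee^X/\rho=1+\lambda\alpha+\mu(1-e^{-x_1})\ge1 .$$
Integrating $(x-m)f'$ by parts gives
$$\lambda\operatorname{Cov}(X,a(X))-\operatorname{Cov}(X,e^X)/\rho\ge\lambda\beta-1 .$$
Moreover, $\operatorname{Cov}(X,a(X))=\mathrm E[(X-\alpha)(a(X)-\alpha)]\le\beta\delta$. Therefore
$$\lambda\beta(1-\delta)+\operatorname{Cov}(X,e^X)/\rho\le1 .$$
Both terms are nonnegative, so the first bound in (15) follows. We also get $\operatorname{Cov}(X,e^X)\le\rho\le\mathrm Ee^X$. By Jensen's inequality,
$$\log\mathrm Ee^X\le\mathrm E[Xe^X]/\mathrm Ee^X\le m+1 .$$

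Suppose that $\delta>2/3$. Then $\alpha<1/3$ and $\beta>2/3$. The variable $Y=X-\alpha\ge0$ has mean $\beta$ and satisfies
$$\mathrm Ee^Y\le e^{\beta+1},\qquad\mathrm E(1-e^{-Y})=1-(1-\alpha)e^\alpha\le\alpha^2<1/9 .$$
For $y,M\ge0$, we have $y\le(M+1)(1-e^{-y})+e^{y-M-1}$, as is seen by treating $y\le M$ and $y>M$ separately. Taking $M=\beta+2$ and averaging gives $\beta\le(\beta+3)/9+e^{-2}$. Thus $\beta<0.53$, a contradiction. This proves (15).

### c) Proof of (4)

Let
$$H(u)=(1-u)\int_0^ux(v)\,dv-u\int_u^1a(x(v))\,dv .$$
We must show that $H\ge0$. We have $H(0)=H(1)=H'(0)=0$ and $H'(1^-)=\min(m,1)-m\le0$. Let $F$ be the distribution function of $f$, and put $R=1-Fa$. Differentiation gives
$$H''(u)=R/f-2b,\qquad\text{evaluated at }x(u).$$

Suppose that $H$ is negative somewhere. Then $H'$ is negative at some point and positive at a later one. In view of the boundary values of $H'$, the function $H''$ takes the signs $-,+,-$ in this order. Hence there is an interval $[t_1,t_2]\subset(\alpha,x_1)$ such that $\log(R/(2bf))$ is positive in its interior and vanishes at its endpoints. Define
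$$s=\frac{Fe^{-x}}R\in[0,1],\qquad\Xi=-\ell'-\frac{3a}{2b}-s .$$
At $t_1$ and $t_2$, the derivative of $\log(R/(2bf))$ equals $\Xi$. So $\Xi(t_1)\ge0\ge\Xi(t_2)$. We obtain a contradiction by proving that $\Xi'(t)>0$ at every zero $t\in[t_1,t_2]$ of $\Xi$.

Fix such a zero and evaluate all functions at $t$. Write $z=e^{-t}=1-a$ and $N=-\ell'(t)=3a/(2b)+s$. We have $f/R\le1/(2b)$ and
$$s'=\frac fR(z+as)-s(1-s).$$
By (14), $-\ell''=N+1+\mu-2\lambda z$. Consequently,
$$\Xi'\ge N+1-2\lambda z+\frac{3a^2}{2b^2}-\frac{3z}{2b}-\frac{z+as}{2b}+s(1-s). \tag{16}$$

For $x\le t$, (14) gives $-\ell'(x)\le N+\lambda(a(t)-a(x))$. Put $d=\mathrm E(a(t)-a(X))_+$. Integrating $-f'$ over $[\alpha,t]$ yields
$$\lambda\le f+FN+\lambda d\le\frac{1+2a}{2b}+s+\lambda d .$$
Substitution in (16) gives
$$\Xi'\ge\frac3{2b}\Big(\frac{a^2}b-2z\Big)+\frac{a(3-s-4z)}{2b}+1+2as-s^2-2z\lambda d. \tag{17}$$

Since $b=\sum_{j\ge2}a^j/j\le a^2/2+a^3/(3z)$, we have
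$$\frac{a^2}b\ge\frac{6z}{2+z}=2z+\frac{2az}{2+z}. \tag{18}$$
Using (18) in the first term of (17), we get $\Xi'\ge G(s)-2z\lambda d$, where
$$G(s)=\frac ab\Big(a+\frac{az}{2+z}+\frac{1-s}2\Big)+1+2as-s^2 .$$

Next, $d\le\min(a,\delta)$, so (15) gives $\lambda d\le1/(1-\delta)\le3$. It also gives $z\lambda d\le9/8$. Indeed, if $\delta\le1/2$, then $(1-a)\min(a,\delta)\le\delta(1-\delta)$. If $1/2<\delta\le2/3$, then $a(1-a)\le1/4$ and $\delta(1-\delta)\ge2/9$. Thus
$$2z\lambda d\le\min(6z,\,9/4).$$

On the other hand, (18) and $az\le1/4$ imply
$$G(0)>2z+\frac1a\ge6z,\qquad G(1)\ge2+\frac{2z}{2+z}.$$
The last quantity exceeds $6z$ when $z\le1/3$, and it exceeds $9/4$ when $z>1/3$. As $G$ is concave, $G(s)>\min(6z,9/4)$ for all $s\in[0,1]$. Therefore $\Xi'(t)>0$, and (4) is proved. ∎
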